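\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{{\cal S}}\newcommand{\cR}{{\cal R}}\newcommand{\cO}{{\cal O}}
\newcommand{\cK}{{\cal K}}\newcommand{\cW}{{\cal W}}\newcommand{\cQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}\newcommand{\cE}{{\cal E}}\newcommand{\cF}{{\cal F}}
\newcommand{\fM}{\mathfrak M}\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}\newcommand{\fg}{\mathfrak g}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rr}{\mathbb R}\newcommand{\cc}{\mathbb C}\newcommand{\zz}{\mathbb Z}
\newcommand{\EE}{\mathbb E}\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{{\rm sa}}\newcommand{\tr}{{\rm tr}}\newcommand{\Dom}{{\rm Dom}}
\newcommand{\e}{{\rm e}}\newcommand{\f}{{\rm f}}\newcommand{\ii}{{\rm i}}\newcommand{\dd}{{\rm d}}
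\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The Landauer principle without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.} Slow Hamiltonian processes are known to saturate Landauer's bound if the coupled system is ergodic at every stage, a hypothesis which is out of reach for most interacting reservoirs. We remove this hypothesis at the price of an arbitrarily small change of the protocol. Let a finite level system $\cS$ be coupled by a fixed interaction to a reservoir whose equilibrium state generates the injective factor of type ${\rm III}_1$. We prove that every slow protocol, at any non-zero coupling, becomes reversible after adding to the Hamiltonian of $\cS$ alone a term which vanishes, with all its derivatives, in the adiabatic limit. For a two level system the interaction has to satisfy an algebraic condition. The result applies to a spin coupled to finitely many sites of a Heisenberg magnet, in every dimension and in every pure phase at positive temperature. For a general reservoir we show that control of the Hamiltonian of $\cS$ and of one coupling constant saturates Landauer's bound if and only if arbitrary unitaries do.}

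\section{Introduction}

Let $\cS$ be a quantum system with $d$ levels, $2\le d<\infty$, and let $\cR$ be a reservoir at inverse temperature $\beta>0$. If an interaction with $\cR$ changes the state of $\cS$ from $\rho_\ii$ to $\rho_\f$, the heat $\Delta\cQ$ received by $\cR$ obeys Landauer's bound~\cite{La}
\begin{equation}\label{landauer}
\beta\Delta\cQ\ge S(\rho_\ii)-S(\rho_\f),
\end{equation}
where $S$ is the von Neumann entropy. According to thermodynamics, equality is approached when the process is slow. It is this second statement that identifies entropy with reversibly exchanged heat.

The inequality is well understood. Reeb and Wolf~\cite{RW} proved it for finite reservoirs, and Jak\v si\'c and Pillet~\cite{JP} pointed out that it follows in general from the entropy balance equation of~\cite{PW,JP2}. Saturation is a dynamical question. In~\cite{RW} it is obtained by designing the reservoir and acting on all of it. In~\cite{JP} the reservoir is given and the process is generated by a slowly varying local Hamiltonian. Saturation is then derived from the isothermal theorem of Abou-Salem and Fr\"ohlich~\cite{ASF}, which rests on the gapless adiabatic theorem~\cite{AE}. The hypothesis, Assumption~B of~\cite{JP}, is that each instantaneous equilibrium state of $\cS+\cR$ is ergodic. The later treatments of local isothermal processes~\cite{BFJP,JPT} proceed in the same way. The many-body adiabatic theorem of~\cite{GLMP} does not, but it concerns a low temperature regime.

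Ergodicity has been established for finite systems coupled to free Bose and Fermi gases, see, e.g., \cite{JP1,BFS,AJPP}. Enlarging this class is singled out in~\cite{JP} as a central problem of the subject. We know of no published proof for a Heisenberg magnet on $\zz^3$, and for strongly disordered spin chains ergodicity is widely expected to be false. One may therefore ask whether such a reservoir, touched at a few sites only, allows reversible processes at all.

We show that it does. We do not prove ergodicity. We prove instead that the conclusion of the isothermal theorem holds without it, once an arbitrarily small time dependent term is added to the Hamiltonian of $\cS$. The reservoir, the interaction and the schedule of the coupling constant stay as they are, and no auxiliary system is used. Nothing is assumed about the decay of time correlations. The only thermal hypothesis concerns the type of the von Neumann algebra of $\cR$, and this can be checked in interacting models.

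Section~\ref{sec-setup} fixes the framework. The isothermal theorem and a companion result on return to equilibrium are stated in Section~\ref{sec-iso}. In Section~\ref{sec-general} we characterize the reservoirs for which~\eqref{landauer} can be saturated. Spin systems are treated in Section~\ref{sec-spin}. Section~\ref{sec-disc} explains the mechanism and its relation to earlier work, and Section~\ref{sec-proofs} contains the proofs.

\section{The coupled system}\label{sec-setup}

We use the algebraic formalism~\cite{BR} and the notation of~\cite{JP}. The reservoir is a unital $C^*$-dynamical system $(\cO_\cR,\tau_\cR)$ with generator $\delta_\cR$, in a $(\tau_\cR,\beta)$-KMS state $\nu$. Its enveloping von Neumann algebra is $\fM_\cR=\pi_\nu(\cO_\cR)''$. We set $\cO_\cS=M_d(\cc)$ and $\cO=\cO_\cS\otimes\cO_\cR$, and omit tensored identities. For $K\in\cO^\sa$ let
\[
\delta_K=\delta_\cR+\ii[K,\,\cdot\,],\qquad\tau_K^t=\e^{t\delta_K},
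\]
and let $\mu_K$ be the $(\tau_K,\beta)$-KMS state obtained from $(\one/d)\otimes\nu$ by Araki's perturbation theory. Relative entropy is normalized so that $S(\zeta_1|\zeta_2)=\tr\,\zeta_1(\log\zeta_1-\log\zeta_2)$ for density matrices.

For a unitary $U\in\Dom(\delta_\cR)$ put $\alpha_U(A)=U^*AU$. Let $\omega_{\ii/\f}=\rho_{\ii/\f}\otimes\nu$, and let $\rho_U$ be the restriction of $\omega_\ii\circ\alpha_U$ to $\cO_\cS$. The heat is $\Delta\cQ_U=-\ii\omega_\ii(U^*\delta_\cR(U))$, and one has~\cite[Section~3]{JP}
\begin{equation}\label{balance}
\beta\Delta\cQ_U=S(\rho_\ii)-S(\rho_U)+\sigma_U,\qquad
0\le\sigma_U=S(\omega_\ii\circ\alpha_U|\rho_U\otimes\nu)\le S(\omega_\ii\circ\alpha_U|\omega_\f).
\end{equation}

The interaction $V$ is fixed once and for all. The next two assumptions are in force in Sections~\ref{sec-iso} and~\ref{sec-general}.

\begin{quote}
{\bf Assumption C.} $V=\sum_aG_a\otimes B_a$ is a finite sum, where the $G_a\in\cO_\cS^\sa$ are traceless and linearly independent, and the $B_a\in\cO_\cR^\sa$ satisfy $\sum_k t^k\|\delta_\cR^k(B_a)\|/k!<\infty$ for some $t>0$. The unital $C^*$-algebra generated by the $\tau_\cR^t(B_a)$, $t\in\rr$, is $\cO_\cR$.
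\end{quote}
The last sentence is only a convention. The system $\cS$ interacts with nothing but the algebra generated by the $\tau_\cR^t(B_a)$, and this algebra can always be taken as the reservoir.

\begin{quote}
{\bf Assumption D.} Either $d\ge3$, or $d=2$ and the following holds. The smallest linear space which contains $\one$ and all $\delta_\cR^k(B_a)$, and is closed under anticommutators, contains a full matrix algebra $M_q(\cc)$, $q\ge2$, with unit $\one$.
\end{quote}

The quantities that can be varied are the Hamiltonian of $\cS$ and the coupling constant. We therefore set
\[
\cK=\{H+\lambda V\,|\,H\in\cO_\cS^\sa,\ \lambda\in\rr\}.
\]
A {\em protocol} is a continuous function $F:[0,T]\to\cK$. It generates automorphisms $\alpha_F^t$ by $\partial_t\alpha_F^t=\alpha_F^t\circ\delta_{F(t)}$, $\alpha_F^0={\rm Id}$. In the interaction picture $\omega_\ii\circ\alpha_F^T=\omega_\ii\circ\alpha_U$ with $U\in\Dom(\delta_\cR)$, and we write $\rho_T$, $\Delta\cQ_T$, $\sigma_T$ for the corresponding terms of~\eqref{balance}.

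A {\em vanishing correction} with values in a subspace $\cW\subset\cK$ is a family of functions $W_T\in C_0^\infty(]0,T[,\cW)$, $T>0$, such that
\[
\lim_{T\to\infty}\ \sup_{0\le t\le T}\|\partial_t^rW_T(t)\|=0\qquad\mbox{for }r=0,1,2,\ldots
\]

\section{The isothermal theorem}\label{sec-iso}

In this section the ergodicity hypothesis is replaced by:
\begin{quote}
{\bf Assumption R.} $\fM_\cR$ is an injective factor of type ${\rm III}_1$.
\end{quote}
This is the usual situation for a pure phase of an infinitely extended system.

\subsection{Slowly varying Hamiltonians}

Let $K(\gamma)=H(\gamma)+\lambda(\gamma)V$, $\gamma\in[0,1]$, be a continuously differentiable path in $\cK$, and put $K_T(t)=K(t/T)$. Our main result is:

\begin{theorem}\label{thm-iso}
Suppose that Assumption {\bf R} holds and that $\lambda(\gamma)\ne0$ for $0<\gamma<1$. Then there is a vanishing correction $W_T$ with values in $\cO_\cS^\sa$ such that
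\begin{equation}\label{iso}
\lim_{T\to\infty}\ \sup_{\gamma\in[0,1]}S\bigl(\mu_{K(0)}\circ\alpha_{K_T+W_T}^{\gamma T}\,\big|\,\mu_{K(\gamma)}\bigr)=0.
\end{equation}
\end{theorem}

By Pinsker's inequality the state follows the instantaneous equilibrium state in norm, uniformly in $\gamma$. Now let $\rho_\ii,\rho_\f$ be faithful and take a path as in the theorem with
\begin{equation}\label{ends}
K(0)=-\beta^{-1}\log\rho_\ii,\qquad K(1)=-\beta^{-1}\log\rho_\f.
\end{equation}
Then $\mu_{K(0)}=\omega_\ii$ and $\mu_{K(1)}=\omega_\f$, so \eqref{balance} and~\eqref{iso} give the saturation of Landauer's bound,
\begin{equation}\label{saturation}
\lim_{T\to\infty}\rho_T=\rho_\f,\qquad\lim_{T\to\infty}\beta\Delta\cQ_T=S(\rho_\ii)-S(\rho_\f).
\end{equation}
Letting $\rho_\f$ approach a pure state, with $\rho_\ii=\one/d$, one obtains erasure with arbitrarily small error at a cost arbitrarily close to $\beta^{-1}\log d$.

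\medskip\noindent
{\bf Remark.} In this generality the correction cannot be omitted. For $d\ge3$ the hypotheses allow a non-trivial projection of $\cO_\cS$ to commute with all $K(\gamma)$. Without $W_T$ its expectation is constant in time, while its equilibrium value may depend on $\gamma$.

\subsection{Return to equilibrium}

For a time independent Hamiltonian, a vanishing correction makes every normal state relax, and it does so without heating the reservoir.

\begin{theorem}\label{thm-return}
Suppose that Assumption {\bf R} holds and let $K=H+\lambda V$ with $\lambda\ne0$. There is a vanishing correction $W_T$ with values in $\cO_\cS^\sa$ such that $\sup_{t\le T}S(\mu_K\circ\alpha^t_{K+W_T}|\mu_K)\to0$ and
\[
\lim_{T\to\infty}\frac1T\int_0^T\bigl|\zeta(\alpha_{K+W_T}^t(A))-\mu_K(A)\bigr|^2\dd t=0
\]
for all $\mu_K$-normal states $\zeta$ and all $A\in\cO$.
\end{theorem}

\section{The Landauer principle for general reservoirs}\label{sec-general}

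We now drop Assumption {\bf R} and let the correction act on the coupling constant as well. For the purpose of saturating~\eqref{landauer}, the $d^2+1$ parameters of $\cK$ are then as good as the whole unitary group of $\cO$.

\begin{theorem}\label{thm-general}
The following statements are equivalent.
\begin{enumerate}[{\rm (1)}]
\item For all faithful $\rho_\ii,\rho_\f$ there is a vanishing correction $W_T$ with values in $\cK$ such that \eqref{saturation} holds for the protocols $K_T+W_T$, where $K(\gamma)$ is the line segment joining the points~\eqref{ends}.
\item For all faithful $\rho_\ii,\rho_\f$ there are unitaries $U_n\in\Dom(\delta_\cR)$ with $\rho_{U_n}\to\rho_\f$ and $\sigma_{U_n}\to0$.
\item For all faithful $\rho_\ii,\rho_\f$ there are unitaries $U_n\in\cO_\cS\otimes\fM_\cR$ with $\|\omega_\ii\circ\alpha_{U_n}-\omega_\f\|\to0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} Statement (3) involves only the pair $(\fM_\cR,\nu)$. It is the $d$-level case of the property called embezzlement in~\cite{LSWW}. It holds whenever $\fM_\cR$ is a factor of type ${\rm III}_1$, injective or not, by the theorem of Connes and St\o rmer~\cite{CS}, whose relevance to Landauer's principle was noted in~\cite{JP}. It also holds for suitable states of factors of type ${\rm III}_\lambda$, $0<\lambda<1$~\cite{LSWW}. Norm convergence gives no control of the heat, so even the implication (3)$\Rightarrow$(2) requires new unitaries.

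\medskip\noindent
{\bf Remark 2.} Assumption {\bf D} cannot be dropped. Let $d=2$, let $\cR$ be a free Fermi gas with a bounded one-particle Hamiltonian $h$, and let the $B_a$ be field operators $\varphi(f_a)$. Adjoin a spin in an eigenstate of $\sigma^2$. Up to constants, all elements of $\cK$ then act as quadratic expressions in the Clifford generators $\sigma^a\otimes\one\otimes\sigma^3$ and $\one\otimes\varphi(f)\otimes\sigma^1$. Every protocol therefore conserves the norm of the covariance of these generators. Starting from $\rho_\ii=\one/2$, the polarization of $\cS$ never exceeds $\tanh(\beta\|h\|/2)$, whatever the type of $\fM_\cR$.

\section{Spin reservoirs}\label{sec-spin}

Let $\cO_\cR$ be the quasi-local algebra of a quantum spin system on $\zz^D$, $D\ge1$, and let $\nu$ be any extremal $(\tau_\cR,\beta)$-KMS state. We do not assume that $\nu$ is translation invariant.

\begin{proposition}\label{prop-type}
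Let $\tau_\cR$ be generated by a translation invariant interaction of finite range. If $\tau_\cR^t\ne{\rm Id}$ for all $t\ne0$, then Assumption {\bf R} holds. Otherwise statement {\rm(3)} of Theorem~\ref{thm-general} fails.
\end{proposition}

For the Heisenberg and XXZ models all our hypotheses can be verified, also in an inhomogeneous field. Let $\tau_\cR$ be generated by the formal Hamiltonian
\[
J\sum_{\langle xy\rangle}\bigl(\sigma_x^1\sigma_y^1+\sigma_x^2\sigma_y^2+\Delta\sigma_x^3\sigma_y^3\bigr)+\sum_xb_x\sigma_x^3,
\]
where $\langle xy\rangle$ runs over nearest neighbor bonds, $J\ne0$, $\Delta\in\rr$, and $(b_x)$ is an arbitrary bounded real sequence. Let $\cS$ be a spin $(S^1,S^2,S^3)$ of size $(d-1)/2\ge1/2$, with the exchange interaction
\[
V=\sum_{x\in\Lambda}g_x\sum_{a=1}^3S^a\otimes\sigma_x^a.
\]
Here $\Lambda$ is a finite set containing a site and its neighbors, and the $g_x>0$ are distinct.

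\begin{theorem}\label{thm-xxz}
For every $D\ge1$, every $\beta>0$ and every extremal KMS state $\nu$, this model satisfies Assumptions {\bf C}, {\bf D} and {\bf R}.
\end{theorem}

For $d=2$ the correction is a magnetic field acting on one spin. Thus a qubit attached to a Heisenberg ferromagnet or antiferromagnet can be erased at the Landauer cost, along any slow schedule as in Section~\ref{sec-iso}, by an arbitrarily small adjustment of the field applied to that qubit. This holds above, at and below a critical temperature, and for every realization of a bounded random field.

\section{Discussion}\label{sec-disc}

\noindent{\em The mechanism.}
A reservoir of type ${\rm III}_1$ contains many almost independent copies of any finite part of the coupled system. Permuting these copies relaxes that part and hardly changes the energy. The permutations are not accessible through $V$. However, approximations of their generators occur at some high order in the expansion of the evolution during a short pulse on $\cS$. We construct pulses which all have the same effect, a small static change of the Hamiltonian, except for a very weak kick by a prescribed generator. The kicks are given random signs, and the entropy balance equation shows that the relaxation they produce dominates the heating. The evolution between kicks enters only through the fact that it preserves relative entropy. This is why no ergodic property is needed.

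\bigskip\noindent{\em Related work.}
Exchanging $\cS$ with copies in nearly the same state is the device used in~\cite{RW}. Averaging over unitaries which almost preserve a state goes back to Haagerup's work on Connes' bicentralizer~\cite{Ha}. Our pulses come from strong accessibility~\cite{SJ} and the return method~\cite{Cor} of control theory, and are a form of average Hamiltonian theory~\cite{HW}. Finite spin networks can be controlled through a single site~\cite{JAZB,BBBG}, and our algebraic computations are of the kind found there. Those results rely on recurrence to reverse the free evolution, which is not available for an infinite reservoir. Thermodynamics with restricted control is studied in~\cite{WGE,LWEG}, where thermalization by the bath is one of the postulated operations. That driving can destroy many-body localization has been argued on physical grounds, see, e.g., \cite{ADH}.

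\bigskip\noindent{\em What is not proved.}
Our results say nothing about the ergodicity of the undriven system, and Assumptions A and B of~\cite{JP} are not verified here. The correction is small but oscillates quickly, acts throughout the process, and is adapted to the reservoir. The proof gives no rate of convergence.

\bigskip\noindent{\em Conclusion.}
Reversible isothermal processes can be realized by Hamiltonian dynamics, with a fixed local contact, for interacting reservoirs. Their existence is decided by the equilibrium state of the part of the reservoir to which $\cS$ is coupled, and requires no information on its large time behavior.

\section{Proofs}\label{sec-proofs}

\paragraph{Preliminaries.}
Set $\fM=\cO_\cS\otimes\fM_\cR$. We omit $\pi_\nu$ from the notation. By Assumption {\bf C}, $\cO$ and the predual of $\fM$ are separable. Each $\mu_K$ extends to a faithful normal state on $\fM$ with modular group $t\mapsto\tau_K^{-\beta t}$. We write
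\[
\|A\|_\omega=\omega(A^*A)^{1/2},\qquad\|A\|_\delta=\|A\|+\|\delta_\cR(A)\|.
\]
The second expression is a Banach algebra norm on $\Dom(\delta_\cR)$, for which the $\tau_K^t$ are uniformly bounded when $K$ stays bounded.

We use the following facts on normal states of finite relative entropy. The first is the entropy balance equation~\cite{PW,JP2}: for unitary $U\in\Dom(\delta_\cR)$,
\begin{equation}\label{E1}
S(\omega\circ\alpha_U|\mu_K)=S(\omega|\mu_K)-\ii\beta\omega(U^*\delta_K(U)).
\end{equation}
Araki's perturbation formula, with the Peierls--Bogoliubov and Golden--Thompson inequalities~\cite{DJP}, gives for self-adjoint $X$ with $\|X\|\le1$
\begin{equation}\label{E2}
S(\omega|\mu_{K+X})=S(\omega|\mu_K)+\beta(\omega-\mu_K)(X)+O(\|X\|^2),
\end{equation}
with a constant depending only on $\beta$. Pinsker's inequality and Donald's identity for a convex combination $\bar\omega=\sum p_j\omega_j$ read~\cite{OP}
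\begin{equation}\label{E3}
S(\omega|\mu)\ge\tfrac12\|\omega-\mu\|^2,\qquad
\sum_jp_jS(\omega_j|\mu)=S(\bar\omega|\mu)+\sum_jp_jS(\omega_j|\bar\omega).
\end{equation}
In particular $\|\mu_{K+X}-\mu_K\|=O(\|X\|)$. Finally, for $E\in\fM^\sa$ and $b>0$,
\begin{equation}\label{E4}
\omega(E)\le b^{-1}\bigl(S(\omega|\mu)+\log\mu(\e^{bE})\bigr)\le b^{-1}S(\omega|\mu)+\e^{b\|E\|}\|E\|_\mu.
\end{equation}
The first inequality follows from its classical version by restriction to the algebra generated by $E$. The second follows from $\log x\le x-1$.

\paragraph{The Lie algebra of the interaction.}
Let $\fC$ be the unital $*$-algebra generated by the $\delta_\cR^k(B_a)$, $k\ge0$, and $\fB=\cO_\cS\otimes\fC$. For $K=H+\lambda V$ we call the pair $(K,\cW)$ {\em admissible} if $\cW=\cK$, or if $\cW=\cO_\cS^\sa$ and $\lambda\ne0$.

\begin{lemma}\label{lem-lie}
$\fB$ is a core for $\delta_\cR$. If $(K,\cW)$ is admissible, the smallest complex Lie algebra $\fg\subset\fB$ which contains $\cW$ and is invariant under $\delta_K$ contains $[\fB,\fB]$.
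\end{lemma}

\noindent{\bf Proof.} The functions $t\mapsto\tau_\cR^t(A)$, $A\in\fB$, are analytic in a common disc around $0$, and their Taylor series converge there in $\|\cdot\|_\delta$. Hence the $\|\cdot\|_\delta$-closure of $\fB$ is invariant under $\tau_\cR$. It is a $*$-algebra, so it is dense in $\cO$ by Assumption {\bf C}. A dense invariant subspace of the domain is a core.

Let $e_{ij}$ be the matrix units and $\fsl$ the traceless elements of $\cO_\cS$. If $\cW=\cO_\cS^\sa$, then $\fg$ contains $\delta_K(G)-\ii[H,G]=\ii\lambda[V,G]$ for all $G\in\cO_\cS$, and hence also $\sum_{ij}[e_{ij},[e_{ji},V]]=2dV$. So in both cases $\cK\subset\fg$, and $\fg$ is invariant under $\delta_\cR$. The adjoint action of $\fsl$ on itself is irreducible. By Burnside's theorem,
\[
\fg\cap(\fsl\otimes\fC)=\fsl\otimes\fJ
\]
for a subspace $\fJ$, which contains $\one$ and all $\delta_\cR^k(B_a)$. We claim that $\fJ$ is an algebra. For $d\ge3$ this follows from $[e_{12}\otimes b,e_{23}\otimes c]=e_{13}\otimes bc$.

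Let $d=2$ and $b,b',c\in\fJ$. The identities
\[
[\sigma^1\otimes b,\sigma^2\otimes c]=\ii\sigma^3\otimes(bc+cb),\qquad[\sigma^1\otimes b,\sigma^1\otimes b']=\one\otimes[b,b']
\]
show that $bc+cb$ and $[[b,b'],c]$ lie in $\fJ$. By Assumption {\bf D}, $\fJ$ contains a unital copy $\cF$ of $M_q(\cc)$, with matrix units $f_{ij}$. Since $\cF$ is spanned by $\one$ and commutators, $\fJ$ is stable under commutators as well as anticommutators with $\cF$. Hence $\cF\fJ\cF\subset\fJ$. The anticommutator of $f_{1i}bf_{j1}$ and $f_{1j}cf_{k2}$ is $f_{1i}bf_{jj}cf_{k2}$. Multiplying by $f_{i1}$ on the left and $f_{2k}$ on the right, and summing, we get $bc\in\fJ$.

Thus $\fJ=\fC$. Modulo $\fsl\otimes\fC$ one has $[e_{12}\otimes b,e_{21}\otimes c]\equiv d^{-1}\one\otimes[b,c]$. So $\fg$ also contains $\one\otimes[\fC,\fC]$, and therefore $[\fB,\fB]$.\qed

\paragraph{Replicas.}
We say that a finite set $\cA\subset\cO^\sa$ {\em has replicas} in the state $\mu$ if for all $m\ge2$ and $\eta>0$ there exist
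\begin{itemize}
\item a factorization $\fM=\cF_0\otimes\cdots\otimes\cF_m\otimes\mathfrak N$, the $\cF_j$ being copies of one full matrix algebra,
\item a normal product state $\varphi=\rho\otimes\cdots\otimes\rho\otimes\psi$ with $\|\varphi-\mu\|<\eta$,
\item for each $A\in\cA$ an element $A'\in\cF_0^\sa$ with $\|A'\|\le\|A\|$ and $\|A-A'\|_\varphi<\eta$.
\end{itemize}

\begin{lemma}\label{lem-rep}
{\rm(a)} Under Assumption {\bf R}, every finite subset of $\cO^\sa$ has replicas in every $\mu_K$.

{\rm(b)} If statement {\rm(3)} of Theorem~\ref{thm-general} holds and $K\in\cO_\cS^\sa$, every finite subset of $\cO_\cS^\sa$ has replicas in $\mu_K$.
\end{lemma}

\noindent{\bf Proof.} (a) There is only one injective factor of type ${\rm III}_1$ with separable predual~\cite{Co2,Ha}. It is the infinite tensor product of copies of $M_3(\cc)$ with respect to $\rho_0\otimes\rho_0\otimes\cdots$, for a suitable faithful $\rho_0$~\cite{AW}. The unitary orbit of any normal state on this factor is norm dense in the set of normal states~\cite{CS}. We may therefore identify $\fM$ with the tensor product in such a way that the product state $\varphi$ is $\eta$-close to $\mu_K$. Let $A'$ be the $\varphi$-preserving conditional expectation of $A$ onto the first $\ell$ factors, with $\ell$ large, and let the $\cF_j$ be consecutive blocks of $\ell$ factors.

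(b) Here $\mu_K=\rho\otimes\nu$ with $\rho$ faithful. We take $\cF_0=\cO_\cS$ and $A'=A$. With $N=d^m$ and $\varrho=\rho^{\otimes m}$, it suffices to find an isomorphism of $M_N\otimes\fM_\cR$ onto $\fM_\cR$ which pulls $\nu$ back to a state close to $\varrho\otimes\nu$.

Approximate unitary equivalence of states is a norm closed equivalence relation. So (3) holds for all pairs of density matrices on $\cc^d$. It then holds on $\cc^N$ too, because two probability vectors can be joined by finitely many steps, each changing only two entries and hence taking place in a $d\times d$ block. Let $e\in M_N$ be a rank one projection and choose unitaries with $(e\otimes\nu)\circ\alpha_{U_n}\to\varrho\otimes\nu$. Since $\varrho\otimes\nu$ is faithful, $U_neU_n^*\to\one$ strongly. A tracial state has the value $1/N$ on these projections, so there is no normal one. Hence $\fM_\cR$ is properly infinite, and contains projections $f_k$, equivalent to $\one$, which tend to $0$ strongly.

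Fix $U=U_n$ with $n$ large and put $v_k=U(e\otimes(\one-f_k))$. The projection $e\otimes f_k$ is equivalent to $\one$, and so is $\one-v_kv_k^*\ge U(e\otimes f_k)U^*$. Thus $v_k$ extends to a partial isometry $w_k$ with $w_k^*w_k=e$ and $w_kw_k^*=\one$, and $w_k\to Ue$ strongly. For large $k$, the map $X\mapsto w_k^*Xw_k\in e\otimes\fM_\cR$ is the required isomorphism.\qed

The next lemma is our substitute for ergodicity. Up to a small error, it writes $A-\mu_K(A)$ as an average of commutators with almost conserved elements of $\fg$. It is essential that the bound on $Y_j$ does not depend on $\eta$.

\begin{lemma}\label{lem-dec}
Suppose that $\cA$ has replicas in $\mu=\mu_K$, and let $\eta>0$. There are self-adjoint $Q_1,\ldots,Q_m\in[\fB,\fB]$ with
\begin{equation}\label{slow}
\|Q_j\|<1,\qquad\|\delta_K(Q_j)\|<\eta,
\end{equation}
such that every $A\in\cA$ can be written as
\begin{equation}\label{dec}
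A=\mu(A)\one+\frac1m\sum_{j=1}^m\ii[Q_j,Y_j]+E,\qquad\|Y_j\|\le3\|A\|,\qquad\|E\|_\mu<\eta,
\end{equation}
with $Y_j,E\in\fM^\sa$. Moreover, \eqref{dec} holds in $\fM\,\overline\otimes\,\fM$ with $A$, $\mu$, $Q_j$ replaced by $A\otimes A$, $\mu\otimes\mu$, $Q_j\otimes\one+\one\otimes Q_j$.
\end{lemma}

\noindent{\bf Proof.} Fix $m\ge2$ with $\|A\|+\|A\|^2<\eta\sqrt m$ for all $A\in\cA$. Take a sequence of factorizations as in the definition of replicas, with errors tending to zero. We suppress the index of the sequence, and for bounded sequences write $X\approx X'$ if $\|X-X'\|_\mu\to0$. This relation is preserved by left multiplication with bounded sequences. Since $\mu$ is faithful, it is preserved by right multiplication with a fixed element. It is also preserved by right multiplication with the unitaries $u$ which permute $\cF_0,\ldots,\cF_m$, because $\|\mu\circ\alpha_u-\mu\|\le2\|\varphi-\mu\|\to0$.

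Let $u=u^*$ be a transposition. Denote by $\Omega$, $J$, $\Delta_\mu$ the cyclic vector, modular conjugation and modular operator of $\mu$. The Araki--Powers--St\o rmer inequality~\cite[Theorem~2.5.31]{BR} gives
\[
\|(\one-\Delta_\mu^{1/2})u\Omega\|^2=\|\Omega-uJuJ\Omega\|^2\le\|\mu-\mu\circ\alpha_u\|\to0.
\]
The spectral measure of $\Delta_\mu$ in $u\Omega$ thus concentrates at $1$, and $\tau_K^t(u)\approx u$ for each $t$. By Kaplansky's theorem there is $b\in\cO^\sa$ with $\|b\|<1$ and $b\approx u$. For $s=5/\eta$, the average $\bar b=s^{-1}\int_0^s\tau_K^t(b)\dd t$ satisfies $\bar b\approx u$ and $\|\delta_K(\bar b)\|\le2/s<\eta/2$. Since $\fB$ is a core, we obtain
\begin{equation}\label{approx}
a\in\fB^\sa,\qquad\|a\|<1,\qquad\|\delta_K(a)\|<\eta/2,\qquad a\approx u.
\end{equation}

For $1\le j\le m$ let $u_j$ be the transposition $(0\,j)$, and $u_j'$ a transposition $(j\,j')$ with $j'\ne0,j$. Let $a_j,a_j'$ be their approximants~\eqref{approx} and set
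\[
Q_j=\tfrac\ii2[a_j,a_j'],\qquad c_j=u_ju_j',\qquad\widetilde Q_j=\tfrac\ii2[u_j,u_j']=\tfrac\ii2(c_j-c_j^*).
\]
Then \eqref{slow} holds and $Q_j\approx\widetilde Q_j$. Since $c_j^3=\one$, comparing eigenvalues gives $c_j=\e^{-\ii\theta\widetilde Q_j}$ with $\theta=4\pi/(3\sqrt3)<3$. Hence
\[
A-c_jAc_j^*=\ii[\widetilde Q_j,Y_j],\qquad Y_j=\int_0^\theta\e^{-\ii t\widetilde Q_j}A\,\e^{\ii t\widetilde Q_j}\dd t.
\]
Each $Y_j$ is a linear combination, with fixed coefficients, of the elements $c_j^pAc_j^{p'}$, $0\le p,p'\le2$. So $[Q_j,Y_j]\approx[\widetilde Q_j,Y_j]$, and the element $E$ defined by~\eqref{dec} satisfies
\[
E\approx\frac1m\sum_{j=1}^mc_jAc_j^*-\mu(A)\approx\frac1m\sum_{j=1}^m\bigl(c_jA'c_j^*-\varphi(A')\bigr).
\]
Now $c_jA'c_j^*$ is the copy of $A'$ in $\cF_j$. By independence, the $\varphi$-norm of the last expression is at most $\|A\|/\sqrt m<\eta$. Hence \eqref{dec} holds far enough along the sequence. The same argument with $c_j\otimes c_j=\exp(-\ii\theta(\widetilde Q_j\otimes\one+\one\otimes\widetilde Q_j))$ proves the last assertion.\qed

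\paragraph{Pulses.}
Let $W^1,\ldots,W^p$ be a basis of $\cW\subset\cK$, and $X_0,\ldots,X_p$ non-commuting variables. For $K\in\cK$, let $\Theta_K$ be the representation of real polynomials in these variables by operators on $\fB$ given by
\[
\Theta_K(X_0)A=\delta_K(A),\qquad\Theta_K(X_a)A=\ii W^aA\quad(a\ge1).
\]
A {\em bracket polynomial} is an element $P$ of the ideal generated by $X_1,\ldots,X_p$ in the free real Lie algebra on $X_0,\ldots,X_p$. For such $P$, the operator $\Theta_K(P)$ is left multiplication by $\ii P(K)$, where $P(K)\in\fB^\sa$ depends polynomially on $K$. The elements $P(K)$ form a real space which contains $\cW$ and is closed under $\delta_K$ and $\ii[\,\cdot\,,\cdot\,]$. By Lemma~\ref{lem-lie}, if $(K,\cW)$ is admissible, then
\begin{equation}\label{isbracket}
\mbox{every self-adjoint element of $[\fB,\fB]$ is of the form $P(K)$.}
\end{equation}

\begin{lemma}\label{lem-pulse}
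Let $r\ge0$ be an integer and ${\cal P}$ a finite set of bracket polynomials. There is an integer $k\ge1$ and, for all small $h>0$, there are
\begin{itemize}
\item a bracket polynomial $Z_h$ of bounded degree, with coefficients $O(h)$,
\item functions $w_{P,h}\in C_0^\infty(]0,h[,\cW)$, $P\in{\cal P}$, with $C^r$-norm $O(h)$,
\end{itemize}
with the following property. If $K\in\cK$ and $v:[0,h]\to\cK$ is continuous with $\sup\|v\|=O(h^{2k})$, then
\[
\alpha^h_{K+v+w_{P,h}}=\alpha_U\circ\tau^h_{K+Z_h(K)},\qquad\bigl\|U-\e^{-\ii h^kP(K)}\bigr\|_\delta=O(h^{2k+1}),
\]
for a unitary $U\in\Dom(\delta_\cR)$. The estimate is uniform for $K$ in bounded sets.
\end{lemma}

\noindent{\bf Proof.} {\em Step 1: a finite dimensional control problem.} Give $X_0$ the weight $1$ and the other variables the weight $q=r+2$. Choose $k>q$ larger than the weight of every monomial occurring in ${\cal P}$. In this step and the next we compute modulo monomials of weight $>2k$. The bracket polynomials then form a finite dimensional nilpotent Lie algebra $\mathfrak n$. For $\ell>0$ and $u\in C_0^\infty(]0,\ell[,\rr^p)$ let $g_u$ solve
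\[
\partial_tg_u=g_u\Bigl(X_0+\sum_{a\ge1}u_a(t)X_a\Bigr),\qquad g_u(0)=1.
\]
The endpoint $g_u(\ell)$ lies in the manifold $\exp(\mathfrak n)\e^{\ell X_0}$. Its derivative in the direction $u'$, multiplied on the right by $g_u(\ell)^{-1}$, is $\int_0^\ell\sum_au'_a(t)g_u(t)X_ag_u(t)^{-1}\dd t$. The range of this linear map of $u'$ is
\[
\mathfrak e(u)={\rm span}\{g_u(t)X_ag_u(t)^{-1}\,|\,0\le t\le\ell,\ a\ge1\}\subset\mathfrak n.
\]
If $u*u'$ denotes $u$ followed by $u'$, then
\begin{equation}\label{concat}
\mathfrak e(u*u')=\mathfrak e(u)+g_u(\ell)\,\mathfrak e(u')\,g_u(\ell)^{-1}.
\end{equation}
So the sum $\mathfrak f$ of the spaces $\mathfrak e(u)$, over all controls of all durations, is invariant under conjugation by endpoints. For $t>0$, the elements $\e^{tX_0}$ and $\e^{t(X_0+X_a)}$ are limits of endpoints. Hence $\mathfrak f$ is invariant under commutators with $X_0,\ldots,X_p$. It contains $X_1,\ldots,X_p$, so $\mathfrak f=\mathfrak n$. Choose $u_*$ with $\dim\mathfrak e(u_*)$ maximal. By~\eqref{concat}, $\mathfrak e(u_*)$ contains a conjugate of $\mathfrak f$, and therefore $\mathfrak e(u_*)=\mathfrak n$.

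\smallskip{\em Step 2: scaling.} Let $D_h$ be the automorphism which multiplies a monomial of weight $n$ by $h^n$, and put $u^h(t)=h^{q-1}u(t/h)$. Then $g_{u^h}(ht)=D_hg_u(t)$. In particular, we may assume that $u_*$ has duration $1$. Write $g_{u_*}(1)=\exp(X_0+z)$ with $z\in\mathfrak n$. By the inverse function theorem, the endpoints of a bounded family of controls in a finite dimensional subspace of $C_0^\infty(]0,1[,\rr^p)$ cover a neighborhood of $g_{u_*}(1)$. For $P\in{\cal P}$ we have $h^kD_{1/h}P\to0$ as $h\to0$. So for small $h$ this family contains a control $u$ with $g_u(1)=\exp(h^kD_{1/h}P)g_{u_*}(1)$, that is,
\begin{equation}\label{formal}
g_{u^h}(h)=\exp(h^kP)\exp\bigl(h(X_0+Z_h)\bigr),\qquad Z_h=h^{-1}D_hz.
\end{equation}
Set $w_{P,h}=\sum_au_a^hW^a$. Since $q=r+2$, both $w_{P,h}$ and $Z_h$ obey the stated bounds. Note that $Z_h$ does not depend on $P$.

\smallskip{\em Step 3: the true evolution.} For a continuous function $w$ with values in a finite dimensional subspace of $\fB^\sa$, let $\ii\partial_t\Gamma_w=\tau_K^t(w(t))\Gamma_w$, $\Gamma_w(0)=\one$. Then $\alpha_{K+w}^t=\alpha_{\Gamma_w(t)}\circ\tau_K^t$. By the Dyson expansion, the maps ${\cal U}(t)A=\Gamma_w(t)^*\tau_K^t(A)$ are uniformly bounded for $\|\cdot\|_\delta$ when $t$, $K$ and $w$ are bounded. On $\fB$ they satisfy $\partial_t{\cal U}(t)={\cal U}(t)M(t)$, where $M(t)A=\delta_K(A)+\ii w(t)A$. Iterating this equation gives, in the norm $\|\cdot\|_\delta$,
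\[
\Gamma_w(h)^*={\cal U}(h)\one=\sum_{n=0}^{2k}\ \int\limits_{0\le t_1\le\cdots\le t_n\le h}M(t_1)\cdots M(t_n)\one\,\dd t_1\cdots\dd t_n+O(h^{2k+1}).
\]
We use this for $w=w_{P,h}$ and for the constant function $Z=Z_h(K)$, and we expand $\e^{\ii h^kP(K)}$ to second order. Up to $O(h^{2k+1})$, the elements $\Gamma_{w_{P,h}}(h)^*$ and $\e^{\ii h^kP(K)}\Gamma_Z(h)^*$ are then of the form $\Theta_K(\Pi)\one$ and $\Theta_K(\Pi')\one$. Here $\Pi,\Pi'$ are polynomials of bounded degree which represent the two sides of~\eqref{formal}, and in which a monomial of weight $n$ has a coefficient $O(h^n)$. By~\eqref{formal} they agree up to weight $2k$. Hence
\[
\bigl\|\Gamma_{w_{P,h}}(h)^*-\e^{\ii h^kP(K)}\Gamma_Z(h)^*\bigr\|_\delta=O(h^{2k+1}).
\]
Adding $v$ changes $\Gamma_{w_{P,h}}(h)$ by $O(h\sup\|v\|)$ in the same norm. The lemma follows with $U=\Gamma_Z(h)^*\Gamma_{v+w_{P,h}}(h)$.\qed

\paragraph{Entropy balance for a random kick.}

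\begin{lemma}\label{lem-kick}
Let $K$ range over a bounded subset of $\cO^\sa$ and let $0<\eta\le1$. Let $Q_1,\ldots,Q_m$ be self-adjoint with $\|Q_j\|\le2$ and $\|\delta_K(Q_j)\|\le3\eta$, and let $U_{j\pm}$ be unitaries with $\|U_{j\pm}-\e^{\mp\ii\epsilon Q_j}\|_\delta=o(\epsilon^2)$ as $\epsilon\to0$. For a state $\omega$ with $S(\omega|\mu_K)<\infty$, put $\omega_{j\pm}=\omega\circ\alpha_{U_{j\pm}}$ and let $\bar\omega$ be the mean of these $2m$ states. Then, uniformly in $\omega$,
\begin{align}
\bigl|S(\omega_{j\pm}|\mu_K)-S(\omega|\mu_K)\pm\beta\epsilon\,\omega(\delta_K(Q_j))\bigr|&\le\epsilon^2\bigl(6\beta\eta+o(1)\bigr),\label{kick1}\\
S(\bar\omega|\mu_K)-S(\omega|\mu_K)&\le\epsilon^2\bigl(6\beta\eta-\tfrac12\cE(\omega)+o(1)\bigr),\label{kick2}
\end{align}
where $\cE(\omega)=m^{-1}\sum_j\|\omega([Q_j,\,\cdot\,])\|^2$.
\end{lemma}

\noindent{\bf Proof.} For $U=\e^{-\ii\epsilon Q}$, Duhamel's formula gives $-\ii U^*\delta_K(U)=-\int_0^\epsilon\e^{\ii tQ}\delta_K(Q)\e^{-\ii tQ}\dd t$. This differs from $-\epsilon\delta_K(Q)$ by at most $\epsilon^2\|Q\|\,\|\delta_K(Q)\|$ in norm. So \eqref{kick1} follows from~\eqref{E1}. Next, $\omega_{j+}-\omega_{j-}=2\epsilon\,\omega(\ii[Q_j,\,\cdot\,])+O(\epsilon^2)$, and Pinsker's inequality yields
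\[
S(\omega_{j+}|\bar\omega)+S(\omega_{j-}|\bar\omega)\ge\tfrac14\|\omega_{j+}-\omega_{j-}\|^2=\epsilon^2\|\omega([Q_j,\,\cdot\,])\|^2+O(\epsilon^3).
\]
When \eqref{kick1} is averaged, the terms linear in $\epsilon$ cancel. Donald's identity gives~\eqref{kick2}.\qed

\paragraph{Proof of Theorems~\ref{thm-iso} and~\ref{thm-general}.}
In Theorem~\ref{thm-general}, (1)$\Rightarrow$(2) follows from~\eqref{balance} and (2)$\Rightarrow$(3) from Pinsker's inequality. By Lemma~\ref{lem-rep}, the implication (3)$\Rightarrow$(1) and Theorem~\ref{thm-iso} both follow from the next statement, with $\cW=\cK$ and $\cW=\cO_\cS^\sa$ respectively.

\begin{proposition}\label{prop-main}
Let $K\in C^1([0,1],\cK)$. Suppose that for $0<\gamma<1$ the pair $(K(\gamma),\cW)$ is admissible and $\{\partial_\gamma K(\gamma)\}$ has replicas in $\mu_{K(\gamma)}$. Then \eqref{iso} holds for a vanishing correction with values in $\cW$.
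\end{proposition}

\noindent{\bf Proof.} Fix $r$ and $\eta\in]0,1/2[$. Put $\kappa=\eta^{-1/2}$ and $a=\sup\|\partial_\gamma K\|$. Constants $C$ depend only on $a$ and $\beta$. The symbol $o(1)$ refers to $T\to\infty$ at fixed $r,\eta$, and is uniform in all other variables. We shall find, for all large $T$, a function $W_T$ with $C^r$-norm $o(1)$ for which the supremum in~\eqref{iso} is at most $C\eta^{1/8}+o(1)$. The proposition follows by letting $r\to\infty$ and $\eta\to0$ sufficiently slowly with $T$.

\smallskip{\em Step 1: a random correction.} For $\gamma_*\in[\eta,1-\eta]$ apply Lemma~\ref{lem-dec} to $K(\gamma_*)$ and $A=\partial_\gamma K(\gamma_*)$. By~\eqref{isbracket}, $Q_j=P_j(K(\gamma_*))$ for some bracket polynomials $P_j$. For $\gamma$ near $\gamma_*$, the strict inequalities in \eqref{slow} and~\eqref{dec} remain true with $K=K(\gamma)$, $A=\partial_\gamma K(\gamma)$, $Q_j=P_j(K(\gamma))$ and the same $Y_j$. We have $\|Y_j\|\le3a$ and $\|E\|\le8a$. By compactness, finitely many families $(P_j)$ serve all $\gamma\in[\eta,1-\eta]$, and we assign one of them to each such $\gamma$. To the remaining $\gamma$ we assign the family consisting of $P=0$. Apply Lemma~\ref{lem-pulse} to the set of all these polynomials and their negatives.

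Let $n=\lceil(T^{2k}/\kappa)^{1/(2k-1)}\rceil$, $h=T/n$ and $\epsilon=h^k$. As $T\to\infty$,
\[
h\to0,\qquad n\epsilon^2\to\kappa.
\]
For $l=0,\ldots,n-1$ choose, independently and uniformly, a sign and a member $P_j$ of the family assigned to $\gamma_l=l/n$. On $[lh,(l+1)h]$ let $W_T(t)=w_{\pm P_j,h}(t-lh)$. The $C^r$-norm of $W_T$ is $O(h)$.

Let $\omega_l$ be the state at time $lh$, and put
\[
K_l=K(\gamma_l)+Z_h(K(\gamma_l)),\qquad\mu_l=\mu_{K_l},\qquad A_l=\partial_\gamma K(\gamma_l).
\]
During the $l$-th step $K_T(t)-K(\gamma_l)=O(1/n)=O(h^{2k})$. By Lemma~\ref{lem-pulse}, $\omega_{l+1}=\omega_l\circ\alpha_{U_{j\pm}}\circ\tau_{K_l}^h$, where the $U_{j\pm}$ satisfy the hypotheses of Lemma~\ref{lem-kick} with $K=K_l$ and $Q_j=P_j(K(\gamma_l))$, for large $T$. The automorphism $\tau_{K_l}^h$ is not random and preserves $S(\,\cdot\,|\mu_l)$. Moreover $K_{l+1}-K_l=(A_l+o(1))/n$ and $\omega_{l+1}(A_l)=\omega_l(A_l)+o(1)$. So \eqref{E2} gives
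\begin{equation}\label{step}
S(\omega_{l+1}|\mu_{l+1})=S(\omega_l\circ\alpha_{U_{j\pm}}|\mu_l)+\frac1n\bigl(\beta(\omega_l-\mu_l)(A_l)+o(1)\bigr).
\end{equation}
The same relation holds with each random state replaced by its mean.

\smallskip{\em Step 2: the mean state.} Let $\bar\omega_l=\EE\,\omega_l$, $s_l=S(\bar\omega_l|\mu_l)$ and $\cE_l=\cE(\bar\omega_l)$. The choice made at step $l$ is independent of $\omega_l$, so \eqref{kick2} and~\eqref{step} give
\[
n(s_{l+1}-s_l)\le\beta(\bar\omega_l-\mu_l)(A_l)-\frac\kappa2\,\cE_l+6\beta\kappa\eta+o(1).
\]
If $\gamma_l\in[\eta,1-\eta]$, we use \eqref{dec}, the inequality \eqref{E4} with $b=1$, and $\|\mu_l-\mu_{K(\gamma_l)}\|=o(1)$. They yield
\[
(\bar\omega_l-\mu_l)(A_l)\le3a\,\cE_l^{1/2}+s_l+\e^{8a}\eta+o(1).
\]
Since $3\beta a\,\cE_l^{1/2}-\kappa\cE_l/2\le C/\kappa$, we arrive at
\[
n(s_{l+1}-s_l)\le\beta s_l+C\eta^{1/2}+o(1).
\]
There are at most $2\eta n+2$ other steps, and for them $n(s_{l+1}-s_l)\le C$. As $s_0=o(1)$, Gronwall's inequality gives
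\begin{equation}\label{mean}
\max_ls_l\le C\eta^{1/2}+o(1),\qquad\mbox{and hence}\qquad\max_l\|\bar\omega_l-\mu_l\|\le C\eta^{1/4}+o(1).
\end{equation}

\smallskip{\em Step 3: a single realization.} Let $S_l=S(\omega_l|\mu_l)\ge0$. By \eqref{kick1} and~\eqref{step},
\[
S_{l+1}-S_l=\xi_l+\frac1n\bigl(\beta(\omega_l-\mu_l)(A_l)+R_l\bigr),\qquad|R_l|\le C\eta^{1/2}+o(1),
\]
where the $\xi_l=\mp\beta\epsilon\,\omega_l(\delta_{K_l}(Q_j))$ are martingale differences bounded by $3\beta\eta\epsilon$. Taking expectations and using~\eqref{mean}, we get $\EE S_l\le C\eta^{1/4}+o(1)$ for all $l$. For $M_l=\xi_0+\cdots+\xi_{l-1}$, Doob's inequality gives $\EE\max_l|M_l|\le C\eta^{3/4}$. The difference $S_l-M_l$ changes by at most $C/n$ in each step. Choose a set $I$ of at most $\eta^{-1/8}+1$ indices such that every $l$ is within $n\eta^{1/8}+1$ of $I$. Then
\[
\EE\max_lS_l\le\sum_{l\in I}\EE S_l+2\,\EE\max_l|M_l|+C\eta^{1/8}+o(1)\le C\eta^{1/8}+o(1).
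\]
Finally, the evolution from time $lh$ to a time $t\in[lh,(l+1)h]$ is $\alpha_\Gamma\circ\tau_{K(\gamma_l)}^{t-lh}$ with $\|\Gamma-\one\|_\delta=o(1)$. By \eqref{E1} and~\eqref{E2}, the entropy in~\eqref{iso} at $\gamma=t/T$ differs from $S_l$ by $o(1)$. The expectation of the supremum in~\eqref{iso} is therefore at most $C\eta^{1/8}+o(1)$, and some realization of $W_T$ obeys this bound.\qed

\paragraph{Proof of Theorem~\ref{thm-return}.}
Fix a finite set $\cA\subset\fB^\sa$ of elements with $\|A\|\le1$ and $\mu_K(A)=0$. Fix also a finite set of states $\zeta$ with $S(\zeta|\mu_K)<\infty$, on which the constants may now depend. Repeat Step~1 of the last proof for the constant path $K$, using at every step the family which Lemma~\ref{lem-dec} provides for $\cA$. Now $\mu_l=\mu_*$ does not depend on $l$. Step~3, with $A_l=0$, bounds the expectation of $\sup_tS(\mu_K\circ\alpha_{K+W_T}^t|\mu_K)$ by $C\eta^{1/8}+o(1)$.

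Let $\zeta_l=\zeta\circ\alpha^{lh}_{K+W_T}$ and $\chi_l=\EE\,\zeta_l\otimes\zeta_l$. The proof of Lemma~\ref{lem-kick} uses only the KMS condition. The lemma therefore applies to the product dynamics on $\cO\otimes\cO$, with the unitaries $U_{j\pm}\otimes U_{j\pm}$ and the generators $Q_j\otimes\one+\one\otimes Q_j$. We have $S(\chi_0|\mu_*\otimes\mu_*)=2S(\zeta|\mu_K)+o(1)$. Summing \eqref{kick2} and using the positivity of relative entropy, we get for large $T$
\[
\max_lS(\chi_l|\mu_*\otimes\mu_*)\le C,\qquad\frac1n\sum_{l<n}\cE(\chi_l)\le\frac C\kappa.
\]
We now use the last assertion of Lemma~\ref{lem-dec}, in which $\|E\|\le13$, together with~\eqref{E4}. For $A\in\cA$ and any $b>0$,
\[
\EE\,\frac1n\sum_{l<n}\zeta_l(A)^2=\frac1n\sum_{l<n}\chi_l(A\otimes A)\le C\eta^{1/4}+\frac Cb+\e^{13b}\eta+o(1).
\]
Since $\|\partial_t\alpha^t_{K+W_T}(A)\|$ is bounded, the average over $l$ differs from the time average by $o(1)$. Take $b$ large, then $\eta$ small, then $T$ large. The sum of the finitely many non-negative quantities just estimated then has arbitrarily small expectation, so one realization makes all of them small.

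The states dominated by a multiple of $\mu_K$ have finite relative entropy and are norm dense among the normal states. Since $\fB$ is dense in $\cO$, and $\cO$ and the predual of $\fM$ are separable, a diagonal argument completes the proof.\qed

\paragraph{Proof of Proposition~\ref{prop-type}.}
The algebra $\fM_\cR$ is a factor because $\nu$ is extremal, and it is injective because $\cO_\cR$ is a UHF algebra. Let $\Sigma$ be the Connes spectrum of $\tau_\cR$ on $\fM_\cR$, that is, the intersection of the Arveson spectra of its restrictions to $e\fM_\cR e$, over all invariant projections $e\ne0$. It is a closed subgroup of $\rr$, and $\fM_\cR$ is of type ${\rm III}_1$ if and only if $\Sigma=\rr$~\cite{Co1}. We use the usual central sequence argument, in a form which also covers Theorem~\ref{thm-xxz}.

Let $T_x$ be the lattice translations. Choose $x_n\to\infty$ such that $T_{-x_n}\circ\tau_\cR^t\circ T_{x_n}$ converges strongly to a dynamics $\tilde\tau^t$, and $\nu\circ T_{x_n}$ converges weak-$*$ to a state $\tilde\nu$. In the present case $\tilde\tau=\tau_\cR$. We claim that
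\begin{equation}\label{spec}
{\rm Sp}(\tilde\tau)\subset\Sigma.
\end{equation}
The state $\tilde\nu$ is KMS for $\tilde\tau$~\cite[Proposition~5.3.25]{BR}, and hence faithful, $\cO_\cR$ being simple. Since $\fM_\cR$ is a factor, $T_{x_n}(X)\to\tilde\nu(X)\one$ weakly for all $X\in\cO_\cR$. Let $f$ have a smooth compactly supported Fourier transform which is non-zero at some point of ${\rm Sp}(\tilde\tau)$. Choose $A$ with $C=\int f(t)\tilde\tau^t(A)\dd t\ne0$, and put $C_n=\int f(t)\tau_\cR^t(T_{x_n}(A))\dd t$. Then $\|C_n-T_{x_n}(C)\|\to0$. The $C_n$ are entire for $\tau_\cR$ with uniform bounds. So $C_n\Omega_\nu=C_n'\Omega_\nu$ for a bounded sequence $C_n'\in\fM_\cR'$, where $\Omega_\nu$ is the cyclic vector. For an invariant projection $e\ne0$ and $X\in\cO_\cR$,
\[
\|[C_n,e]\|_\nu\le\|[C_n,X]\|+(\|C_n\|+\|C_n'\|)\|e-X\|_\nu.
\]
Hence $\|[C_n,e]\|_\nu\to0$, and
\[
\lim_n\|eC_ne\|_\nu^2=\lim_n\nu(eC_n^*C_ne)=\nu(e)\tilde\nu(C^*C)>0.
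\]
Thus $\int f(t)\tau_\cR^t\,\dd t$ does not vanish on $e\fM_\cR e$, which proves~\eqref{spec}. If $\Sigma\ne\rr$, then ${\rm Sp}(\tau_\cR)$ lies in a discrete subgroup, and $\tau_\cR$ is periodic.

Suppose that $\tau_\cR^{\beta s}={\rm Id}$ for some $s\ne0$. The modular group of $\tr\otimes\nu$ is then trivial at $s$. The function $\omega\mapsto\omega([D\omega:D(\tr\otimes\nu)]_s)$, defined by the Connes cocycle, is therefore constant on unitary orbits. It is norm continuous on faithful normal states~\cite[Section~IX.1]{Ta}. Its value at $\rho\otimes\nu$ is $\tr\,\rho^{1+\ii s}$, which depends on $\rho$. So (3) fails.\qed

\paragraph{Proof of Theorem~\ref{thm-xxz}.}
{\em Assumption {\bf D}.} Here $B_a=\sum_{x\in\Lambda}g_x\sigma_x^a$. A linear space closed under anticommutators is closed under double commutators, and for $a'\ne a$,
\[
\Bigl[B_{a'},\Bigl[B_{a'},\sum_{x\in\Lambda}c_x\sigma_x^a\Bigr]\Bigr]=4\sum_{x\in\Lambda}g_x^2c_x\sigma_x^a.
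\]
The $g_x^2$ are distinct and non-zero. By Vandermonde's determinant, the space in Assumption {\bf D} contains every $\sigma_x^a$, $x\in\Lambda$, and hence a unital copy of $M_2(\cc)$.

\smallskip{\em Assumption {\bf C}.} Local observables are analytic for $\delta_\cR$~\cite[Theorem~6.2.4]{BR}. It remains to show that $\fC$ contains all $\sigma_x^a$. Put $\sigma^a(X)=\sum_{x\in X}\sigma_x^a$, and call a finite set $X$ good if $\sigma^a(X)\in\fC$ for $a=1,2,3$. The sites of $\Lambda$ are good. By the relation $[\sigma^1(X),\sigma^2(X')]=2\ii\sigma^3(X\cap X')$ and its cyclic permutations, intersections and differences of good sets are good. If the site $x$ is good, so is the set $N_x$ of its neighbors. Indeed,
\[
\delta_\cR(\sigma_x^3)=2J\bigl(\sigma_x^2\,\sigma^1(N_x)-\sigma_x^1\,\sigma^2(N_x)\bigr).
\]
Anticommutators with $\sigma_x^2$ and $\sigma_x^1$ give $\sigma^1(N_x)$ and $\sigma^2(N_x)$, and the commutator of these gives $\sigma^3(N_x)$.

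We may assume that the $\ell^1$-ball of radius $1$ around $0$ lies in $\Lambda$. Suppose that all sites with $|x|\le n$ are good, $n\ge1$, and let $|y|=n+1$. If $y$ has at least two non-zero coordinates, it has two neighbors $x,x'$ of norm $n$. Then $N_x\cap N_{x'}$ consists of $y$ and a site of norm $n-1$, so $y$ is good. If $y$ lies on an axis, let $x$ be its neighbor of norm $n$. All other sites of $N_x$ are now known to be good, so $y$ is good. By induction, all sites are good.

\smallskip{\em Assumption {\bf R}.} Choose $x_n\to\infty$ such that the states $\nu\circ T_{x_n}$ converge and the fields $b_{x+x_n}$ converge pointwise. Then \eqref{spec} holds, $\tilde\tau$ being the XXZ dynamics in the limiting field. The state with all spins down is $\tilde\tau$-invariant, and the spectrum of the Hamiltonian in its GNS representation is contained in ${\rm Sp}(\tilde\tau)$. On the subspace $\ell^2(\zz^D)$ with one reversed spin, this Hamiltonian is $2J$ times the adjacency matrix plus a bounded potential. A monic polynomial of degree $n$ in this operator has the matrix element $(2J)^n\ne0$ between two sites at distance $n$ on an axis. The spectrum of the operator is therefore infinite. It is also bounded, and a closed subgroup of $\rr$ which contains a bounded infinite set is $\rr$. Hence $\Sigma=\rr$.\qed

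\end{document}
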